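\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\hat{\mathcal{O}}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\gt}{\tilde{\mathfrak{g}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

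\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title[The geometric Sen morphism of every torsor]{The geometric Sen morphism of every $p$-adic Lie torsor is the unique lift of a Kodaira--Spencer morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a complete extension of $\Qp$ with completed algebraic closure $C$, and suppose $C(1)^{G_L}=0$. We attach a Kodaira--Spencer morphism to every pro\'etale torsor under a $p$-adic Lie group on a smooth rigid analytic variety over $L$, and show that the geometric Sen morphism is its unique lift. The two morphisms have the same kernel at every point. The lifting statement was proved by Howe for de Rham torsors over discretely valued fields with perfect residue field. Our condition on $L$ is optimal: over every field that violates it, both the existence and the uniqueness statement fail.
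\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A torsor under a $p$-adic Lie group on a smooth rigid analytic variety carries a twisted Higgs field, the geometric Sen morphism of Pan \cite{Pan} and Rodr\'iguez Camargo \cite{RC}. It was computed for global and local Shimura varieties in \cite{Pan,RC2,DRC} and for covers of abelian varieties in \cite{BCH}. Howe \cite{Howe} then found a general description: for a de Rham torsor over a $p$-adic field (a complete discretely valued extension of $\Qp$ with perfect residue field), the geometric Sen morphism is determined by the fact that it lifts the Kodaira--Spencer morphism along the Hodge--Tate filtration.

The geometric Sen morphism is defined for all torsors over all complete extensions of $\Qp$, so one can ask how far this description reaches. We answer that question here. No hypothesis on the torsor or on the group is needed, and the base field only has to satisfy Tate's vanishing $C(1)^{G_L}=0$ (Theorem \ref{thm.main}). Over every other field the description fails (Theorem \ref{thm.sharp}). Part of the task is to give the statement a meaning, which we do by attaching to each local system a filtered vector bundle with integrable connection of the same rank.

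We also prove that the geometric Sen and Kodaira--Spencer morphisms have the same kernel. In particular, the injectivity condition that appears in perfectoidness criteria is equivalent to the injectivity of Kodaira--Spencer (\S\ref{sss.perfectoid}).

\subsection{Statement of the main result}
Let $L$ be an extension of $\Qp$ that is complete for a real valuation $v$ with $v(p)=1$. Let $\Lb$ be an algebraic closure, $C$ its completion, and $\chi$ the cyclotomic character of $G_L=\mathrm{Gal}(\Lb/L)$. We fix compatible primitive roots of unity $\zeta_{p^n}$, that is, a generator $t$ of $\Zp(1)$. Our condition on $L$ is
\begin{equation}\tag{T}\label{T} C(1)^{G_L}=0. \end{equation}
Let $S/L$ be a smooth rigid analytic variety, $K$ a $p$-adic Lie group with Lie algebra $\mf g$, and $\tilde S/S$ a pro\'etale $K$-torsor. For a continuous finite-dimensional $\Qp$-representation $V$ of $K$, we write $\tilde V$ for the local system $\tilde S\times^K V$. A \emph{bundle} on $S_\proet$ is a finite locally free $\Oh$-module.

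\subsubsection{The geometric Sen morphism}
By \cite[Theorems 1.0.3 and 1.0.4]{RC}, each bundle $\E$ has a geometric Sen operator $\theta_\E:\E\to\E\otimes_\OO\Omega^1_{S}(-1)$, and each torsor has a geometric Sen morphism
\[ \kappa_{\tilde S}:T_{S}\otimes_\OO\Oh\to\gt\otimes\Oh(-1). \]
Both are compatible with pullback, and $\kappa_{\tilde S}$ is compatible with push-out. For every $V$, the action of $\mf g$ on $V$ carries $\kappa_{\tilde S}$ to $\theta_{\tilde V\otimes\Oh}$. These maps are constructed over $C$ and descend to $S$ by functoriality.

\subsubsection{Arbitrary torsors and the Kodaira--Spencer morphism}\label{sss.KS}
Assume \eqref{T}. In \S\ref{s.filtered} we attach to each $\Qp$-local system $\mbb L$ a locally constant multiset of \emph{weights} in $\Lb$, normalized so that $\Qp(k)$ has weight $k$. After a finite extension of $L$ (on each connected component of $S$), we construct a Hodge--Tate filtration on $\mbb L\otimes\Oh$ and a vector bundle $\mbb L_\dR$ with a Hodge filtration and an integrable connection satisfying Griffiths transversality. The filtrations are indexed by a subgroup of $L$ containing $\Z$ and the weights, and $\gr^\alpha=\Fil^\alpha/\Fil^{\alpha+1}$. They are related by
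\begin{equation}\label{eq.comparison}
\gr^\alpha_\HT(\mbb L\otimes\Oh)\otimes_{\Oh}\Oh[\ell]=\gr^{-\alpha}_\Hdg(\mbb L_\dR)\otimes_\OO\Oh(\alpha)[\ell].
\end{equation}
Here $(\alpha)$ is the twist by $\chi^\alpha$, and $\ell$ is a formal logarithm of $t$, so $g\ell=\ell+\log\chi(g)$. The functor $\mbb L\mapsto\mbb L_\dR$ is an exact tensor functor that extends the usual one for de Rham local systems. The terms with $\alpha\in\Z$ exist without extending $L$.

The Kodaira--Spencer morphism of $\mbb L_\dR$ is $\gr\nabla:T_S\to\gr^{-1}_\Hdg\mc{E}nd(\mbb L_\dR)$. By a \emph{Kodaira--Spencer morphism for $\tilde S$} we mean a map
\[ \kappa_{\tilde S_\dR}:T_S\to\gr^{-1}_\Hdg(\gt_\dR) \]
with the following property. \'Etale locally on $S$, for every reduction of $\tilde S$ to an open subgroup of $K$ and every representation $V$ of that subgroup, the action of $\mf g$ on $V$ carries $\kappa_{\tilde S_\dR}$ to the Kodaira--Spencer morphism of $\tilde V_\dR$. We allow open subgroups because $K$ need not have a faithful representation.

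\subsubsection{The comparison}
Projecting to the graded piece and applying \eqref{eq.comparison} gives a map
\[ q_{\tilde S}:\left(\Fil^1_\HT(\gt\otimes\Oh)\right)(-1)\to\gr^{-1}_\Hdg(\gt_\dR)\otimes_\OO\Oh[\ell] \]
with kernel $(\Fil^2_\HT(\gt\otimes\Oh))(-1)$.

\begin{maintheorem}\label{thm.main}
Let $L$ be a complete extension of $\Qp$ satisfying \eqref{T}, let $S/L$ be a smooth rigid analytic variety, let $K$ be any $p$-adic Lie group, and let $\tilde S/S$ be any pro\'etale $K$-torsor.
\begin{enumerate}
\item There is a unique Kodaira--Spencer morphism $\kappa_{\tilde S_\dR}$ for $\tilde S$.
\item There is exactly one map $T_S\otimes_\OO\Oh\to(\Fil^1_\HT(\gt\otimes\Oh))(-1)$ that lifts $\kappa_{\tilde S_\dR}$ along $q_{\tilde S}$, and it is $\kappa_{\tilde S}$.
\item At every geometric point of $S$, the maps $\kappa_{\tilde S}$ and $\kappa_{\tilde S_\dR}$ have the same kernel.
\end{enumerate}
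\end{maintheorem}

Suppose that $L$ is a $p$-adic field, that $K$ is open in the $\Qp$-points of a connected linear algebraic group, and that $\tilde S$ is de Rham. Then $\ell$ does not intervene, and part (2) is the main theorem of \cite{Howe} (see \S\ref{ss.deRham}). The next result shows that \eqref{T} cannot be weakened.

\begin{maintheorem}\label{thm.sharp}
Suppose $L$ does not satisfy \eqref{T}, and let $S$ be the closed unit disc over $L$.
\begin{enumerate}
\item There is a $\GL_2(\Qp)$-torsor on $S$, obtained by base change from a de Rham torsor over $\Qp$, whose Kodaira--Spencer morphism has infinitely many lifts.
\item There is a local system of rank one on $S$ whose geometric Sen operator vanishes nowhere. In particular, this operator does not raise degrees for any finite filtration.
\end{enumerate}
\end{maintheorem}

\begin{remark}
By Theorem \ref{thm.main}, the rank of $\kappa_{\tilde S}$ is at most the multiplicity of $1$ as a weight of $\gt$. If no weight of $\gt$ is an integer $\geq2$, then $q_{\tilde S}$ is injective and identifies $\kappa_{\tilde S}$ with $\kappa_{\tilde S_\dR}$. For an arbitrary local system, the geometric Sen operator becomes equal to $\gr\nabla$ after a suitable pro\'etale local splitting of the Hodge--Tate filtration (Lemma \ref{lem.GLn}).
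\end{remark}

\subsubsection{Sketch of proof}
We first show that, locally, the Galois action on any bundle is given by exponentials of matrices of rigid analytic functions (Proposition \ref{prop.normal}). The difficulty is that $L$ can have infinitely many differentials of its own. We compute with Kummer towers over its topologically finitely generated subfields, with bounds independent of the subfield, and pass to the limit in cohomology. The normal form gives the weights and the Hodge--Tate filtration. By repeated modification we lift this filtration to a chain of lattices in $\mbb L\otimes\mbb B^+_\dR$. The graded pieces of the chain give the Hodge filtration, and its boundary maps give the connection. The boundary maps of the Hodge--Tate filtration give the graded Sen operator, so the comparison follows from the naturality of boundary maps. Uniqueness is the weight argument of \cite{Howe}.

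Several ingredients come from earlier work. Over a $p$-adic field, the description of local systems by a nilpotent Higgs field and an arithmetic Sen operator, and the constancy of the weights, are due to Liu--Zhu \cite{LZ} and Shimizu \cite{Shimizu}; see also \cite{Petrov,AHLB}. In that setting, Gerth \cite[Proposition 2.11]{Gerth} constructs the Hodge--Tate filtration of a Hodge--Tate local system, and Gao--Wang \cite{GW} characterize the de Rham property by lattices. Recovering the Hodge filtration from lattices follows Scholze \cite[\S7]{Scholze}. The use of $\log t$ and of non-integral twists follows Fontaine \cite{Fontaine04}. The method of \S\ref{s.field}, which bounds the ramification of Kummer towers by differentials, is that of Gabber--Ramero \cite{GR} and He \cite{He1,He2}. In \cite{He2}, He extends the Galois cohomology computations of Tate and Hyodo to general valuation fields; we give proofs because we need uniform integral bounds. The approximation in Lemma \ref{lem.small} is modeled on Faltings \cite{Faltings}.

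\subsection{Examples and applications}

\begin{example}[Base fields]
Condition \eqref{T} holds for $p$-adic fields by Tate \cite{Tate}, and it passes to closed subfields. Hence it holds for every discretely valued $L$, with arbitrary residue field, since such a field embeds in a $p$-adic field. It also holds for some fields with dense value group, such as the completion of $\Qp(X)$ for a Gauss norm of radius $r\notin p^{\mbb Q}$. Indeed, an invariant of $C(1)$ is then a Laurent series in $X$ with coefficients in the Tate twist of $\Qp(\mu_{p^\infty})^\wedge$, and Tate's theorem applies to each coefficient. The condition fails if $L$ contains a perfectoid field.
\end{example}

\begin{example}[Torsors that are not de Rham]
Let $L$ be a $p$-adic field, and let $V$ be any representation of $G_L$ having $1$ among its weights. By Sen theory there is a non-zero $w\in(V\otimes C(-1))^{G_L}$. After scaling $w$, the construction of \S\ref{ss.sharp} gives an extension $0\to V\to\mbb L\to\Qp\to0$ on the unit disc with geometric Sen operator $\pm w\,dx$. By Theorem \ref{thm.main}, the Kodaira--Spencer morphism of $\mbb L_\dR$ vanishes nowhere. There is no condition on the other weights of $V$, so $\mbb L$ need not be Hodge--Tate, even up to twist.
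\end{example}

\subsubsection{Perfectoidness}\label{sss.perfectoid}
Pointwise injectivity of $\kappa_{\tilde S}$ is the hypothesis of He's stalkwise perfectoidness criterion \cite{He1} and of Rodr\'iguez Camargo's conjecture on perfectoid torsors \cite[Conjecture 3.3.5]{RC}. (It is not a necessary condition for perfectoidness \cite{QY}.) For de Rham torsors, Howe deduced it from the injectivity of Kodaira--Spencer. Theorem \ref{thm.main}(3) shows that the two conditions are equivalent, for all torsors. In particular, under \eqref{T}, the locus where $\kappa_{\tilde S}$ is injective is Zariski open in $S$.

\subsection{Outline}
In \S\ref{s.field} we study fields satisfying \eqref{T}, and in \S\ref{s.normal} we establish the normal form. The functor $\mbb L\mapsto\mbb L_\dR$ is constructed in \S\ref{s.filtered}. Theorems \ref{thm.main} and \ref{thm.sharp} are proved in \S\ref{s.proof}.

\section{Kummer coordinates on the base field}\label{s.field}

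\subsection{Differentials and differents}\label{ss.diff}
For a field $\Qp\subseteq E\subseteq\Lb$, write $\Omega(E)=\Omega^1_{\OO_{\Lb}/\OO_E}$, without completion. The differentials of a valuation ring are generated by the $\dlog u$ with $u$ a unit, so $\Omega(E)$ is $p$-divisible. We use the following facts.
\begin{enumerate}
\item[(D1)] The torsion submodule $\mc T$ of $\Omega(\Qp)$ is isomorphic to $(\Lb/\mf a)(1)$, where $\mf a=(\zeta_p-1)^{-1}\OO_{\Lb}$, via $\dlog\zeta_{p^n}\mapsto p^{-n}t$. The map $\OO_{\Lb}\otimes_{\OO_E}\Omega^1_{\OO_E/\Zp}\to\Omega(\Qp)$ is injective.
\item[(D2)] If $L\subseteq E$ and $\Omega(E)=0$, then the completion of $E$ is perfectoid \cite[Proposition 6.6.6]{GR}.
\item[(D3)] Torsion $\OO_{\Lb}$-modules have a length $\lambda\in[0,\infty]$. It is additive in short exact sequences, is the supremum of its values on finitely generated submodules, and satisfies $\lambda(\OO_{\Lb}/I)=\inf v(I)$ \cite{NR}.
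\end{enumerate}
Fact (D1) follows from Fontaine's computation for $\overline{\mbb Q}_p$ \cite{Fontaine82} and from \cite[Theorems 6.5.8 and 6.5.20]{GR}. The latter say that the cotangent complex of an extension of valuation rings of characteristic zero is concentrated in degree zero, and is torsion-free if the smaller fraction field is algebraically closed.

Suppose $L\subseteq E$, and let $\mc T_E$ be the torsion submodule of $\Omega^1_{\OO_E/\Zp}$. If $\mc T$ maps to zero in $\Omega(E)$, then (D1) gives $\mc T=\OO_{\Lb}\otimes_{\OO_E}\mc T_E$. By faithful flatness, in that case
\begin{equation}\label{eq.divisible}
\mc T_E\text{ is non-zero and $p$-divisible, and embeds in }\mc T^{G_E}.
\end{equation}

For finite extensions $L\subseteq E\subseteq E'$, let $N(E'/E)$ be the kernel of $\Omega(E)\twoheadrightarrow\Omega(E')$; it is generated by $d\OO_{E'}$. Let $\delta(E'/E)$ be the supremum of $-v(y)$ over the inverse different $\{y\in E':\Tr(y\OO_{E'})\subseteq\OO_E\}$. The first part of the next lemma is a weak form of \cite[Theorem 6.3.23]{GR}.

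\begin{lemma}\label{lem.different}\leavevmode
\begin{enumerate}
\item If $E'/E$ is a tower of cyclic extensions of degree $p$, then $\lambda(N(E'/E))\leq\delta(E'/E)$.
\item Suppose $E'=B[1/p]$, where $B=\OO_E[X_0,\dots,X_r]/(X_i^{p^n}-u_i)$ for units $u_i$. Then $\delta(E'/E)\leq n(r+1)$, and $\varpi\OO_{E'}\subseteq B$ for all $\varpi\in E'$ with $v(\varpi)>n(r+1)-\delta(E'/E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) holds because the inverse different lies in the trace dual of $B$, which is $p^{-n(r+1)}B$.

In towers, $\lambda(N)$ is additive and $\delta$ is superadditive. So in (1) we may assume $E'/E$ is cyclic of degree $p$, with generator $\sigma$. We claim that there are $x\in\OO_{E'}$ and $\varpi\in\OO_E$, with $v(\varpi)$ arbitrarily small, such that $\varpi\OO_{E'}\subseteq\OO_E[x]$. If $v$ is discrete on $E$, then $\OO_{E'}$ is monogenic and we take $\varpi=1$. Otherwise, let $s=\inf_{x\in\OO_{E'}}v(\sigma x-x)$. Scaling by elements of $E$ shows that $v(\sigma y-y)\geq v(y)+s$ for all $y\in E'$. Choose $x\in\OO_{E'}$ with $v(\sigma x-x)\leq s+\epsilon$. For $0<k<p$ we have $v(\sigma^kx-x)=v(\sigma x-x)$, as $\sigma^k$ is also a generator. Write $y\in\OO_{E'}$ as $P(x)$ with $P\in E[X]$ of degree $<p$. Newton interpolation gives
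\[ P(X)=\sum_{k<p}y_k\prod_{j<k}(X-\sigma^jx),\qquad y_0=y,\quad y_k=\frac{\sigma y_{k-1}-y_{k-1}}{\sigma^kx-x}. \]
Since $v(y_k)\geq-k\epsilon$, the claim follows.

Let $f$ be the minimal polynomial of $x$. Then $f'(x)\,dx=0$, and $\varpi/f'(x)$ lies in the inverse different by Euler's formula. Thus $\lambda(\OO_{\Lb}\,dx)\leq\delta(E'/E)+v(\varpi)$. Since $\varpi N(E'/E)\subseteq\OO_{\Lb}\,dx$, a submodule of $N(E'/E)$ with $k$ generators has length at most $\delta(E'/E)+(k+1)v(\varpi)$. Now let $v(\varpi)$ tend to $0$.
\end{proof}

\subsection{Consequences of Tate's vanishing}
For $m\geq3$, we say $L$ is \emph{$m$-good} if $\zeta_{p^m}\in L$ and $\dlog\zeta_{p^{m+1}}$ generates a submodule of $\Omega(L)$ of length $>3/4$. In that case $\zeta_{p^{m+1}}\notin L$, so $\chi(G_L)=1+p^m\Zp$. By functoriality of differentials, every closed subfield of $L$ containing $\zeta_{p^m}$ is then $m$-good as well.

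\begin{lemma}\label{lem.T}
Suppose $L$ satisfies \eqref{T}.
\begin{enumerate}
\item All closed subfields and all finite extensions of $L$ satisfy \eqref{T}.
\item There is no $y\in C$ with $gy=y+\log\chi(g)$ for all $g$ in an open subgroup of $G_L$. For $\alpha\in\Lb^\times$, there is no $x\in C^\times$ with $gx=\exp(\alpha\log\chi(g))x$ for all $g$ in an open subgroup.
\item For all large $m$, the field $L_m=L(\zeta_{p^m})$ is $m$-good.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear for subfields, and follows from Galois descent for finite extensions. Given $y$ as in (2), choose $y_0\in\Lb$ close to $y$. Then $\exp(y_0-y)t$ is fixed by an open subgroup, contradicting (1). Given $x$, choose $x_0\in\Lb$ close to $x$ and take $y=\alpha^{-1}\log(x/x_0)$.

For (3), note that $\chi$ has infinite image by (1). Replacing $L$ by some $L_{m_0}$, we may assume that $L=L_{m_0}$ and that $L_{m+1}/L_m$ is cyclic of degree $p$ for $m\geq m_0$. The image $\mc T'$ of $\mc T$ in $\Omega(L)$ is non-zero. Otherwise, by \eqref{eq.divisible}, the Tate module of $\mc T_L$ would contain a non-zero element of $C(1)^{G_L}$. Hence $\mc T'$ is the quotient of $\Lb$ by a non-zero bounded submodule.

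Put $\mc T'_m=\mc T'\cap N(L_m/L)$ and $Q_m=\mc T'_{m+1}/\mc T'_m\subseteq N(L_{m+1}/L_m)$. Lemma \ref{lem.different} gives
\[ \lambda(\mc T'_{m+1})-\lambda(\mc T'_m)=\lambda(Q_m)\leq\delta(L_{m+1}/L_m)\leq1. \]
As $\dlog\zeta_{p^m}\in\mc T'_m$, the sequence $\lambda(\mc T'_m)-m$ is bounded below. So $\lambda(Q_m)$ and $\delta(L_{m+1}/L_m)$ both tend to $1$. Fix $\varpi=\zeta_{p^k}-1$ with $v(\varpi)<1/8$. For large $m$ we have $\varpi\in L_m$, and $\varpi\OO_{L_{m+1}}\subseteq\OO_{L_m}[\zeta_{p^{m+1}}]$ by Lemma \ref{lem.different}(2). Thus $\varpi Q_m\subseteq\OO_{\Lb}\dlog\zeta_{p^{m+1}}$ in $\Omega(L_m)$. Since $Q_m$ is a subquotient of $\Lb$, we have $\lambda(\varpi Q_m)\geq\lambda(Q_m)-v(\varpi)$, which exceeds $3/4$ for large $m$.
\end{proof}

\subsection{Coordinates}
Let $B\to R$ be a map of $p$-adically complete $p$-torsion-free rings, and let a profinite group $\Pi$ act continuously on the $B$-algebra $R$. Let $c\geq1$ be an integer. We call a countable ordered family of continuous homomorphisms $z_i:\Pi\to B$ a system of \emph{$c$-coordinates} for $(\Pi,R,B)$ if, for all $N\geq1$ and $q\in\{0,1,2\}$, the map
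\[ \bigoplus_{i_1<\dots<i_q}(B/p^N)\,z_{i_1}\cup\dots\cup z_{i_q}\to H^q(\Pi,R/p^N) \]
has kernel and cokernel killed by $p^c$. The case $q=0$ implies that $B\to R$ is injective and that $R\cap B[1/p]\subseteq p^{-c}B$.

\begin{proposition}\label{prop.coordinates}
There is a constant $c$, depending only on $p$, with the following property. Suppose $L$ is $m$-good and has a countable dense subset. Put $F=\Qp(\zeta_{p^m})$, $F_\infty=\Qp(\mu_{p^\infty})$ and $H=\ker\chi\subseteq G_L$. Then there are continuous maps $z_i:G_L\to\OO_L$ with $z_i(gg')=z_i(g)+\chi(g)z_i(g')$ that restrict to $c$-coordinates for $(H,\OO_C,\OO_L\hat\otimes_{\OO_F}\OO_{F_\infty})$.
\end{proposition}
\begin{proof}
Call a map a \emph{bounded isomorphism} if its kernel and cokernel are killed by a power of $p$ that depends only on $p$. Let $\Lambda=\Omega^1_{\OO_L/\Zp}/\mc T_L$. For $u\in\OO_L^\times$, let $k_u:G_L\to\Zp$ be the Kummer cocycle of a compatible system of $p$-power roots of $u$.

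\emph{Step 1: a natural map.} Multiplication by $p^N$ on $\Omega(\Qp)$ is surjective, with kernel $\mc T[p^N]\cong\mf a/p^N\mf a$ as an $H$-module. The resulting boundary map, followed by $p:\mf a\to\OO_{\Lb}$, gives an $\OO_L$-linear map $\Omega^1_{\OO_L/\Zp}\to H^1(H,\OO_C/p^N)$ that sends $\dlog u$ to $pk_u$. It factors through $\Omega^1_{\OO_E/\Zp}/p^N$ for $E=L(\mu_{p^\infty})$, so it kills $\mc T_L$ by \eqref{eq.divisible}. On $H$ we have $k_u\cup k_u=0$, because $k_u$ is pulled back from $\Zp$. So cup products give maps
\begin{equation}\label{eq.partial}
\textstyle\bigwedge^q(\Lambda/p^N)\otimes_{\OO_F}\OO_{F_\infty}\to H^q(H,\OO_C/p^N).
\end{equation}
We claim that these are bounded isomorphisms for $q\leq2$. The field $L$ is the filtered union of its closed, topologically finitely generated subfields containing $F$, and all of them are $m$-good. Both sides of \eqref{eq.partial} commute with this union (for the right side, see \cite[I.2.2, Proposition 8]{Serre}). So it suffices to prove the claim for such a subfield.

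Let $W=\Lambda[1/p]/\bigcap_np^n\Lambda$ and let $\overline\Lambda$ be the image of $\Lambda$ in $W$. Then $\overline\Lambda/p^N=\Lambda/p^N$. The gauge of $\overline\Lambda$ is a norm on $W$ for which $d:L\to W$ is continuous.

\emph{Step 2: proof of the claim.} Suppose $L$ is topologically finitely generated. Then $W$ has a dense finite-dimensional subspace, so it has finite dimension $r$. Choose units $u_1,\dots,u_r$ for which the valuation of $\det(\dlog u_1,\dots,\dlog u_r)$, in a fixed basis of $W$, is within $1/4$ of its infimum. Let $\Lambda_0\subseteq\overline\Lambda$ be the span of the $\dlog u_i$. By Nakayama's lemma, a lattice generated by finitely many elements $\dlog u$ is free on $r$ of them. Therefore $\lambda(\OO_{\Lb}\otimes\overline\Lambda/\Lambda_0)\leq1/4$, and in particular $p\overline\Lambda\subseteq\Lambda_0$.

Put $u_0=\zeta_{p^m}$ and $E_n=L(u_0^{1/p^n},\dots,u_r^{1/p^n})$. With $\mc T'$ the image of $\mc T$, we have an exact sequence
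\[ 0\to\mc T'\to\Omega(L)\to\OO_{\Lb}\otimes_{\OO_L}W/\overline\Lambda\to0. \]
The intersection of $N(E_n/L)$ with $\mc T'$ contains $\dlog\zeta_{p^{m+n}}$, so it has length $>n-1/4$. The image of $N(E_n/L)$ on the right contains the image of $\OO_{\Lb}\otimes p^{-n}\Lambda_0$, so it has length $\geq nr-1/4$. By Lemma \ref{lem.different}(1),
\[ \delta(E_n/L)>n(r+1)-1/2. \]
Thus the element $p^{1-n(r+1)}/(\zeta_{p^m}-1)$ of $L$ has integral trace from $E_n$, which forces $[E_n:L]=p^{n(r+1)}$. Let $E_\infty=\bigcup E_n$. Then $k_{u_1},\dots,k_{u_r}$ identify $\Delta=\mathrm{Gal}(E_\infty/L(\mu_{p^\infty}))$ with $\Zp^r$, and Lemma \ref{lem.different}(2) gives
\[ p\OO_{E_\infty}\subseteq\bigoplus_{s\in(\Z[1/p]\cap[0,1))^r}(\OO_L\otimes_{\OO_F}\OO_{F_\infty})\,u^s\subseteq\OO_{E_\infty}. \]
The exact sequence also shows that $\Omega(E_\infty)=0$. By (D2) and almost purity, $H^q(\Delta,\OO_{E_\infty}/p^N)\to H^q(H,\OO_C/p^N)$ is an almost isomorphism. On a summand with $s\neq0$ some element of $\Delta$ acts by $\zeta_p$, so $\zeta_p-1$ kills its cohomology modulo $p^N$. The cohomology of the summand $s=0$ is the exterior algebra on the $k_{u_i}$. Hence \eqref{eq.partial} is a bounded isomorphism with $\Lambda_0$ in place of $\Lambda$. As $p\overline\Lambda\subseteq\Lambda_0\subseteq\overline\Lambda$, this proves the claim.

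\emph{Step 3: choice of the $z_i$.} Return to $L$ as in the statement. The space $W$ has a dense subspace of countable dimension. So there is a countable family $w_i$ with dense span such that $|p^2|\leq\|w_i\|<1$ and $\|\sum a_iw_i\|\geq|p|\max|a_i|\|w_i\|$ \cite[\S\S2.6--2.7]{BGR}. The map $\bigoplus(\OO_L/p^N)w_i\to\Lambda/p^N$ has kernel and cokernel killed by $p^3$. It therefore has an inverse up to $p^6$, and its exterior square is also a bounded isomorphism. Write $w_i$ as a finite sum $\sum_ja_{ij}\dlog u_{ij}$ with $a_{ij}\in\OO_L$, and take $z_i=p\sum_ja_{ij}k_{u_{ij}}$.
\end{proof}

\section{A normal form for bundles}\label{s.normal}

\subsection{Small cocycles}
Let $(z_i)$ be $c$-coordinates for $(\Pi,R,B)$, and put $a=2c+3$. For a family $\Theta=(\Theta_i)$ in $p^aM_n(B)$ tending to zero, write $\rho_\Theta(g)=\exp(\sum_iz_i(g)\Theta_i)$. We denote the differential on group cochains by $\partial$.

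\begin{lemma}\label{lem.small}\leavevmode
\begin{enumerate}
\item Let $b\geq a$, and let $\psi:\Pi\to1+p^{b+c}M_n(R)$ be a continuous cocycle. There are $Y\in1+p^bM_n(R)$ and commuting $\Theta_i\in p^bM_n(B)$ tending to zero such that $Y^{-1}\psi(g)g(Y)=\rho_\Theta(g)$ for all $g$.
\item If $Q\in M_n(R[1/p])$ satisfies $\rho_\Theta(g)g(Q)=Q\rho_{\Theta'}(g)$ for all $g$, then $Q\in M_n(B[1/p])$ and $\Theta_iQ=Q\Theta_i'$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose $\psi=\rho_\Theta+p^Nf$, where $N\geq b+c$, the cochain $f$ has values in $M_n(R)$, and $\Theta$ is a finitely supported family in $p^bM_n(B)$. This holds at the start with $\Theta=0$. Let $k\leq\infty$ be maximal such that all $[\Theta_i,\Theta_j]$ lie in $p^kM_n(B)$. Put $\eta(g,g')=\rho_\Theta(g)\rho_\Theta(g')-\rho_\Theta(gg')$. The cocycle relation and the exponential series give, respectively,
\begin{align*}
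\eta&\equiv-p^N\partial f\pmod{p^{N+b}},\\
\eta&\equiv\sum_{i<j}\tfrac12[\Theta_i,\Theta_j](z_i\cup z_j-z_j\cup z_i)\pmod{p^{k+b-2}}.
\end{align*}
The last sum is a cocycle with class $\sum_{i<j}[\Theta_i,\Theta_j]z_i\cup z_j$. The condition on $H^2$ gives $k\geq\min(N+b,k+b-2)-c$, and hence
\begin{equation}\label{eq.commute} k\geq N+b-c. \end{equation}
It follows that $\partial f\equiv0\bmod p^{b-c-1}$. By the condition on $H^1$, we can write $p^cf\equiv\sum z_i\Xi_i+\partial Z\bmod p^{b-c-1}$, with $Z\in M_n(R)$ and finitely many non-zero $\Xi_i\in M_n(B)$. Set $Y=1-p^{N-c}Z$ and $\Theta'=\Theta+p^{N-c}\Xi$. Expanding to first order gives
\[ Y^{-1}\psi(g)g(Y)\equiv\rho_{\Theta'}(g)\pmod{p^{N+b-2c-1}}. \]
This increases $N$, so the iteration converges. The limiting matrices commute by \eqref{eq.commute}.

(2) Suppose $Q=Q_0+p^NQ_1$ with $N\geq c$, $Q_0\in M_n(B)$ and $Q_1\in M_n(R)$. After scaling $Q$, this holds with $Q_0=0$. Let $k$ be maximal such that all $D_i=\Theta_iQ_0-Q_0\Theta_i'$ lie in $p^kM_n(B)$. The cochain $\rho_\Theta Q_0-Q_0\rho_{\Theta'}$ is congruent to $-p^N\partial Q_1$ modulo $p^{N+a}$, and to $\sum z_iD_i$ modulo $p^{k+a-1}$. As before, the condition on $H^1$ gives $k\geq N+a-c$, so $\partial Q_1\equiv0\bmod p^{a-c}$. The condition on $H^0$ then gives $p^cQ_1\in M_n(B)+p^{a-c}M_n(R)$. Changing $Q_0$ by an element of $p^{N-c}M_n(B)$, we can replace $N$ by $N+a-2c$. Both assertions follow in the limit.
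\end{proof}

\subsection{Toric charts}
A \emph{toric chart} consists of a finite extension $L'/L$, an affinoid $U=\mathrm{Spa}\,A$ \'etale over $S_{L'}$, and a map from $U$ to $\mathrm{Spa}\,L'\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$ that is a composite of rational embeddings and finite \'etale maps. Adjoining $\Lb$ and all $T_j^{1/p^k}$ gives an affinoid perfectoid cover $\tilde U\to U$ with group $\Pi=\Zp(1)^d\rtimes G_{L'}$, and
\[ \Oh(\tilde U)=A\hat\otimes_{L'\langle T^{\pm1}\rangle}C\langle T^{\pm1/p^\infty}\rangle \]
(see \cite[\S4]{Scholze}). Let $y_j:\Pi\to\Zp$ be the Kummer cocycle of $T_j$.

\begin{proposition}\label{prop.normal}
Assume \eqref{T}, and let $\E$ be a bundle of rank $n$ on $S_\proet$. Then $S$ is covered by toric charts on which $\E(\tilde U)$ has a basis $e$ satisfying
\begin{equation}\label{eq.normal}
g(e)=e\cdot\exp\Big(\sum_jy_j(g)\theta_j+\sum_iz_i(g)\Theta_i\Big)\exp\big(\log\chi(g)\,\phi\big)\qquad(g\in\Pi).
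\end{equation}
Here the $z_i:G_{L'}\to\OO_{L'}$ are continuous cocycles for $\chi$, and $\phi,\theta_j,\Theta_i\in M_n(A)$. The $\theta_j$ and $\Theta_i$ commute with one another, $\Theta_i\to0$, and
\[ [\phi,\theta_j]=\theta_j,\qquad[\phi,\Theta_i]=\Theta_i. \]
\end{proposition}
\begin{proof}
On a toric chart, $\E(\tilde U)$ is finite projective \cite[Theorem 9.2.15]{KL}. Rational subsets of $\tilde U$ come from finite level, so after refining the charts it is free. Rename $L'$ as $L$. A basis gives a continuous cocycle $\psi:\Pi\to\GL_n(\Oh(\tilde U))$. It remains to put $\psi$ in the stated form on a subgroup $p^k\Zp(1)^d\rtimes G_{L'}$, since this is the group of a toric chart covering $U$.

\emph{Reductions.} The affinoid $A$, the units $T_j$ and the values of $\psi$ involve only countably many elements of $C$. Moreover, $\psi$ factors through the quotient of $\Pi$ by a countable intersection of open subgroups. Take a sufficiently large closed subfield of $L$ with a countable dense subset. Let $C_0\subseteq C$ be its completed algebraic closure, and let $L_0=C_0\cap L$. Then $G_L\to G_{L_0}$ is surjective, and $A$, the $T_j$ and $\psi$ all descend to $L_0$. Since $L_0$ satisfies \eqref{T}, we may assume that $L$ has a countable dense subset.

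Let $A^0\subseteq A$ be a ring of definition containing $\OO_L$ and the $T_j^{\pm1}$, and put
\[ R=A^0\hat\otimes_{\OO_L[T^{\pm1}]}\OO_C[T^{\pm1/p^\infty}]. \]
This ring does not change when we replace $(L,A^0,T)$ by $(L',A^0\hat\otimes_{\OO_L}\OO_{L'}[T^{1/p^k}],T^{1/p^k})$. Let $c$ be as in Proposition \ref{prop.coordinates}, and let $a=2c+3$. By continuity and Lemma \ref{lem.T}, we may assume that $\psi$ has values in $1+p^{a+3c}M_n(R)$ and that $L$ is $m$-good with $m\geq a$.

\emph{The kernel of $\chi$.} Let $\Pi_0=\Zp(1)^d\times H$ and $B=A^0\hat\otimes_{\OO_F}\OO_{F_\infty}$. We have
\[ R/p^N=\bigoplus_{s\in(\Z[1/p]\cap[0,1))^d}(A^0\otimes_{\OO_L}\OO_C/p^N)\,T^s, \]
and $\zeta_p-1$ kills the $\Pi_0$-cohomology of the summands with $s\neq0$. By flatness of $A^0$ and the K\"unneth formula, the $y_j$ together with the $z_i$ of Proposition \ref{prop.coordinates} are $c$-coordinates for $(\Pi_0,R,B)$. For the rest of the proof we include the $y_j$ among the $z_i$.

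By Lemma \ref{lem.small}(1), after a change of basis $\psi$ has values in $1+p^{a+2c}M_n(R)$ and $\psi|_{\Pi_0}=\rho_\Theta$, with commuting $\Theta_i\in p^{a+2c}M_n(B)$. Let $g\in\Pi$ and $h\in\Pi_0$. Since $z_i(g^{-1}hg)=\chi(g)^{-1}z_i(h)$, the cocycle relation gives
\[ \rho_\Theta(h)\,h(\psi(g))=\psi(g)\,\rho_{\chi(g)^{-1}g(\Theta)}(h). \]
By Lemma \ref{lem.small}(2), $\psi(g)\in M_n(B[1/p])$ and $\psi(g)g(\Theta_i)=\chi(g)\Theta_i\psi(g)$. It follows that $\psi'(g)=\exp(-\sum z_i(g)\Theta_i)\psi(g)$ is a continuous cocycle on $\Gamma=\Pi/\Pi_0=1+p^m\Zp$ with values in $1+p^{a+c}M_n(B)$, and that
\begin{equation}\label{eq.twist} \psi'(g)g(\Theta_i)=\chi(g)\Theta_i\psi'(g). \end{equation}

\emph{The cyclotomic direction.} Write $\OO_{F_\infty}=\OO_F\oplus\bigoplus_{k\geq1}N_k$, where $N_k$ is the $\OO_F$-span of the primitive $p^{m+k}$-th roots of unity. For $\sigma=1+p^{m+k-1}\in\Gamma$, the operator $1+\sigma+\dots+\sigma^{p-1}$ kills $N_k$ and acts by $p$ on $\Gamma$-cohomology. Hence $z=p^{-m}\log\chi$ is a $c$-coordinate for $(\Gamma,B,A^0)$. By Lemma \ref{lem.small}(1), a change of basis over $B$, which conjugates the $\Theta_i$, gives $\psi'=\exp(z\Psi)$ with $\Psi\in p^aM_n(A^0)$. Now \eqref{eq.twist} reads $\rho_\Psi(g)g(\Theta_i)=\Theta_i\rho_{\Psi+p^m}(g)$. By Lemma \ref{lem.small}(2), $\Theta_i\in M_n(A)$ and $[\Psi,\Theta_i]=p^m\Theta_i$. We take $\phi=p^{-m}\Psi$.
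\end{proof}

The geometric Sen operator is defined on a toric chart by differentiating the action of $\Zp(1)^d$ on a basis of analytic vectors \cite[\S3]{RC}. Thus, in the basis $e$,
\begin{equation}\label{eq.sen} \theta_\E=\sum_j\theta_j\otimes\dlog T_j\otimes t^{-1}. \end{equation}

\section{Filtered bundles with integrable connection}\label{s.filtered}
In this section $L$ satisfies \eqref{T}. Let $\nu:S_\proet\to S_\et$ and $\mu:(S_C)_\proet\to(S_C)_\et$ be the projections. By \cite[Proposition 3.23 and Lemma 3.24]{Survey}, there are canonical multiplicative isomorphisms $R^k\mu_*\Oh(k)=\Omega^k_{S_C}$ that send the Kummer class of a unit $u$ to $\dlog u$. The case $k=0$ and the Ax--Sen--Tate theorem give $\nu_*\Oh=\OO$.

\subsection{Weights}
For $\alpha\in\Lb$, let $C(\alpha)$ be the twist of $C$ by the character $\exp(\alpha\log\chi)$ of a small open subgroup of $G_L$. By Lemma \ref{lem.T}(2), these are pairwise non-isomorphic on every open subgroup.

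Let $\E$ be a bundle and $x\in S(\Lb)$. In \eqref{eq.normal}, the matrices $\theta_j(x)$ and $\Theta_i(x)$ send the generalized $\alpha$-eigenspace of $\phi(x)$ into the generalized $(\alpha+1)$-eigenspace. So, on an open subgroup, the fibre $\E_x$ is a successive extension of the $C(\alpha)$, with $\alpha$ running through the eigenvalues of $\phi(x)$. We call these the \emph{weights} of $\E$ at $x$. By the Jordan--H\"older theorem they do not depend on the chart or the basis. Hence the polynomials $\det(X-\phi)$ glue to a \emph{Sen polynomial} $P_\E\in\OO(S)[X]$. It is multiplicative in short exact sequences, and weights add in tensor products. By a subbundle we mean a local direct summand.

\begin{lemma}\label{lem.weights}\leavevmode
\begin{enumerate}
\item If $\E$ and $\E'$ have no common weight at any $x\in S(\Lb)$, then $\Hom(\E,\E')=0$.
\item Suppose $P_\E=P_1P_2$ with $P_1,P_2$ monic, and $P_2(X)$ is coprime to $P_1(X)P_1(X-1)$ at every $x\in S(\Lb)$. Then $\E$ has a unique subbundle with Sen polynomial $P_1$.
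\item A map of bundles that is an isomorphism at every $x\in S(\Lb)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a chart, a morphism vanishes at all points of $\tilde U$ above $S(\Lb)$. These points meet every non-empty rational subset of the perfectoid space $\tilde U$, so the morphism is zero.

(2) Uniqueness follows from (1), so we may work on a chart. The relevant resultants are units. Thus $A^n=\ker P_1(\phi)\oplus\ker P_2(\phi)$, and $P_1(\phi-1)$ is invertible on the second summand. Since $P_1(\phi-1)\theta_j=\theta_jP_1(\phi)$, the first summand is stable under the $\theta_j$, and likewise under the $\Theta_i$. Its span is therefore $\Pi$-stable and descends to the required subbundle.

(3) The determinant is a section of a line bundle of weight $0$. In the normal form of such a line bundle all matrices vanish. So the determinant is locally an element of $A$ without zeros, hence a unit.
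\end{proof}

\subsection{Connections and constancy of the weights}\label{ss.bockstein}
For a $\mbb B^+_\dR$-local system $\M$ we write $t\M=\Fil^1\mbb B^+_\dR\cdot\M$. The weights of $\M$ are those of the bundle $\M/t\M$. If $\mc F\subseteq\M/t\M$ is a subbundle with quotient $\mc Q$, then $\M'=\ker(\M\to\mc Q)$ is again a local system, as one sees by lifting an adapted basis. There is an exact sequence
\begin{equation}\label{eq.modify} 0\to\mc Q(1)\to\M'/t\M'\to\mc F\to0. \end{equation}

Suppose that $\M/t\M=\mc W\otimes_\OO\Oh$ on $S_C$ for a vector bundle $\mc W$. The extension $\M/t^2\M$ has a boundary map
\[ \nabla_\M:\mc W\to R^1\mu_*(\mc W\otimes\Oh(1))=\mc W\otimes\Omega^1_{S_C}. \]
This is a differential on the first page of the spectral sequence of the $t$-adic filtration, which is multiplicative for tensor products. For $\M=\mbb B^+_\dR$ it is a $C$-linear derivation. It sends $T_j$ to $dT_j$, because $g[T_j^\flat]\equiv(1+y_j(g)t)[T_j^\flat]\bmod t^2$. So it equals $d$, and by multiplicativity the first page is the de Rham complex. It follows that, in general, $\nabla_\M$ is an integrable connection. It is $G_L$-equivariant and compatible with morphisms, pullbacks and tensor products.

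\begin{proposition}\label{prop.constant}
If $\M$ is a $\mbb B^+_\dR$-local system and $S$ is connected, then the coefficients of the Sen polynomial of $\M$ are algebraic over $L$.
\end{proposition}
\begin{proof}
It suffices to show that the coefficients have zero differential, and this can be checked on any non-empty \'etale $S$-space. So we may assume that $S$ is a connected affinoid and that the Sen polynomial splits into linear factors over $\OO(S)$. Write its roots as $\beta_s-i$ with $0\leq i\leq i_0$, where $\beta_s-\beta_{s'}\notin\Z$ for $s\neq s'$. Shrinking $S$, we may assume that $\beta_s-\beta_{s'}-k$ is a unit for $s\neq s'$ and all integers $k$ with $|k|\leq i_0+1$.

For a given $s$, take the root $\beta_s-i$ with $i$ maximal. By Lemma \ref{lem.weights}(2), there is a quotient bundle $\mc Q$ carrying exactly this root, with its full multiplicity. If $i>0$, the modification \eqref{eq.modify} replaces this root by $\beta_s-i+1$. After finitely many such steps, the Sen polynomial is $\prod(X-\beta_s)^{n_s}$.

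Now $\mathrm{ad}\,\phi-1$ is invertible, so all $\theta_j$ and $\Theta_i$ in \eqref{eq.normal} vanish. Thus $e$ is a basis over $U_C$, with $g(e)=e\psi_g$ for $\psi_g=\exp(\log\chi(g)\phi)$. Shrinking again, we may take $\phi$ block diagonal, with one block for each $s$. Write $\nabla_\M e=e\omega$. Equivariance gives $g(\omega)=\psi_g^{-1}\omega\psi_g+\psi_g^{-1}d\psi_g$. So the trace $\tau_s$ of the $s$-th diagonal block of $\omega$ satisfies
\[ g(\tau_s)=\tau_s+n_s\log\chi(g)\,d\beta_s. \]
Evaluating at $\Lb$-points and applying Lemma \ref{lem.T}(2), we get $d\beta_s=0$.
\end{proof}

\subsection{The Hodge--Tate filtration}
If $\zeta_{p^2}\in L$, put $\Sigma_L=\{\alpha\in L:\alpha\log\chi(G_L)\subseteq p^2\OO_L\}$. Otherwise put $\Sigma_L=\Z$. For $\alpha\in\Sigma_L$, the character $\chi^\alpha:G_L\to L^\times$ defines a line bundle $\Oh(\alpha)$, with generator $t^\alpha$ over $S_C$. A \emph{$\Sigma_L$-filtration} on a bundle is a direct sum decomposition indexed by $\xi\in\Sigma_L/\Z$, together with a locally finite descending filtration $(\Fil^\alpha)_{\alpha\in\xi}$ of each summand by subbundles.

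We call a bundle or a local system \emph{split} if its Sen polynomial is locally constant with roots in $\Sigma_L$. The groups $\Sigma_{L'}$, for $L'/L$ finite, exhaust $\Lb$. So, by Proposition \ref{prop.constant}, every $\mbb B^+_\dR$-local system on a connected $S$ becomes split after a finite extension of $L$.

Let $\E$ be split. By Lemma \ref{lem.weights}(2), there is a unique subbundle $\Fil^\alpha_\HT\E$ carrying exactly the weights of $\E$ in $\alpha+\Z_{\geq0}$. Similarly there is a unique subbundle $\E_\xi$ carrying the weights in $\xi$. On a chart these are spanned by generalized eigenspaces of $\phi$, so they form a $\Sigma_L$-filtration. It is functorial by Lemma \ref{lem.weights}(1), and compatible with tensor products by uniqueness. The functors $\Fil^\alpha_\HT$ are exact. Indeed, for an exact sequence $0\to\E'\to\E\to\E''\to0$, the map $\Fil^\alpha_\HT\E/\Fil^\alpha_\HT\E'\to\Fil^\alpha_\HT\E''$ is an isomorphism at $\Lb$-points by the Jordan--H\"older theorem, and Lemma \ref{lem.weights}(3) applies.

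We call a bundle $\mc P$ \emph{pure of weight $\alpha\in\Sigma_L$} if $\alpha$ is its only weight. Then $\mathrm{ad}\,\phi$ is nilpotent, so $\theta_j=\Theta_i=0$. In particular $\mc P=\mu_*\mc P\otimes\Oh$ on $S_C$. Let $\Oh[\ell]$ be the sheaf of polynomials in a variable $\ell$ with $g\ell=\ell+\log\chi(g)$. We have $\nu_*\Oh[\ell]=\OO$. Indeed, the two leading coefficients of an invariant polynomial of positive degree would contradict Lemma \ref{lem.T}(2) at some $\Lb$-point. Put
\[ D(\mc P)=\nu_*\big(\mc P(-\alpha)\otimes_{\Oh}\Oh[\ell]\big). \]
On a chart, $t^{-\alpha}e\cdot\exp(-\ell(\phi-\alpha))$ is an invariant basis. Therefore $D(\mc P)$ is a vector bundle, and
\begin{equation}\label{eq.pure} D(\mc P)\otimes_\OO\Oh(\alpha)[\ell]=\mc P\otimes_{\Oh}\Oh[\ell]. \end{equation}
It follows that $D$ is exact and compatible with tensor products and pullbacks, and that $D(\mc P(1))=D(\mc P)$.

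\subsection{A chain of lattices}
\begin{lemma}\label{lem.chain}
Let $S$ be connected, let $\M$ be a split $\mbb B^+_\dR$-local system, and let $\E=\M/t\M$. There is a decomposition $\M=\bigoplus\M_\xi$ lifting $\E=\bigoplus\E_\xi$, and there are local systems $\M^\alpha\subseteq\M_\xi$ for $\alpha\in\xi$, with the following properties.
\begin{enumerate}
\item We have $t\M^\alpha\subseteq\M^{\alpha+1}\subseteq\M^\alpha$. Within $\xi$, we have $\M^\alpha=\M_\xi$ for small $\alpha$ and $\M^{\alpha+1}=t\M^\alpha$ for large $\alpha$.
\item The image of $\M^\alpha$ in $\E$ is $\Fil^\alpha_\HT\E$. The quotient $\mc P^\alpha=\M^\alpha/\M^{\alpha+1}$ is a pure bundle of weight $\alpha$, and there is an exact sequence
\begin{equation}\label{eq.rees} 0\to\mc P^{\alpha-1}(1)\to\mc P^\alpha\to\gr^\alpha_\HT\E\to0. \end{equation}
\item The weights of $\M^\alpha$ lie in $\alpha+\Z_{\geq0}$. Every map to $\M$ from a local system with weights in $\alpha+\Z_{\geq0}$ factors through $\M^\alpha$.
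\end{enumerate}
\end{lemma}
\begin{proof}
If a split bundle $\mc F$ has no integer weight, then $H^1(S_\proet,\mc F)=0$. Indeed, any extension of $\Oh$ by $\mc F$ is split by its summand of integer weights. Now consider an idempotent of $\M/t^k\M$ that lifts the projector onto $\E_\xi$. Its idempotent lifts to $\M/t^{k+1}\M$ form a torsor under
\[ \bigoplus_{\xi'\neq\xi}\big(\mc Hom(\E_\xi,\E_{\xi'})\oplus\mc Hom(\E_{\xi'},\E_\xi)\big)(k). \]
This bundle has no integer weight, so the torsor is trivial. Passing to the limit, and treating one class $\xi$ at a time, gives the decomposition of $\M$.

Set $\M^\alpha=\M_\xi$ when $\alpha\in\xi$ is at most every weight in $\xi$. Inductively, put $\E^\alpha=\M^\alpha/t\M^\alpha$, and let $\M^{\alpha+1}\subseteq\M^\alpha$ be the preimage of $\Fil^{\alpha+1}_\HT\E^\alpha$. Then \eqref{eq.modify} reads
\[ 0\to\mc P^{\alpha-1}(1)\to\E^\alpha\to\Fil^\alpha_\HT\E^{\alpha-1}\to0. \]
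By induction, the weights of $\E^\alpha$ lie in $\alpha+\Z_{\geq0}$ and $\mc P^\alpha=\gr^\alpha_\HT\E^\alpha$. For $\gamma\in\alpha+\Z_{>0}$, applying $\Fil^\gamma_\HT$ gives $\Fil^\gamma_\HT\E^\alpha\cong\Fil^\gamma_\HT\E^{\alpha-1}$. So the natural map $\Fil^\gamma_\HT\E^\alpha\to\Fil^\gamma_\HT\E$ is an isomorphism. In particular, the last term of the sequence is $\Fil^\alpha_\HT\E$, and $\Fil^{\alpha+1}_\HT\E^\alpha=0$ for large $\alpha$. Applying $\gr^\alpha_\HT$ gives \eqref{eq.rees}. This proves (1) and (2).

Let $\mbb N$ have weights in $\alpha+\Z_{\geq0}$. By Lemma \ref{lem.weights}(1), it has no non-zero map to $\E_{\xi'}(k)$ for $\xi'\neq\xi$, and none to $\mc P^\gamma$ for $\gamma\in\alpha+\Z_{<0}$. Part (3) follows by d\'evissage.
\end{proof}

\subsection{The filtered bundle of a local system}\label{ss.construction}
Keep the notation of Lemma \ref{lem.chain}. Applying $D$ to \eqref{eq.rees} exhibits $D(\mc P^{\alpha-1})$ as a subbundle of $D(\mc P^\alpha)$, with equality for large $\alpha$. Define
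\[ \M_\dR=\bigoplus_\xi\varinjlim_{\alpha\in\xi}D(\mc P^\alpha),\qquad\Fil^{-\alpha}_\Hdg\M_\dR=D(\mc P^\alpha). \]
Then
\begin{equation}\label{eq.graded} \gr^{-\alpha}_\Hdg\M_\dR=D(\gr^\alpha_\HT\E). \end{equation}
The extension
\begin{equation}\label{eq.ext} 0\to\mc P^{\alpha+1}\to\M^\alpha/\M^{\alpha+2}\to\mc P^\alpha\to0 \end{equation}
has a $C$-linear, $G_L$-equivariant boundary map
\[ \mu_*\mc P^\alpha\to R^1\mu_*\mc P^{\alpha+1}=\mu_*\mc P^{\alpha+1}\otimes\Omega^1_{S_C}(-1). \]
Twist it by $\chi^{-\alpha}$, adjoin $\ell$, and take invariants. By \eqref{eq.pure} we obtain
\[ \nabla:\Fil^{-\alpha}_\Hdg\M_\dR\to\Fil^{-\alpha-1}_\Hdg\M_\dR\otimes\Omega^1_S. \]
These maps are compatible as $\alpha$ varies, since multiplication by $t$ maps each extension \eqref{eq.ext} to the next. For large $\alpha$, the boundary map is the connection $\nabla_{\M^\alpha}$ of \S\ref{ss.bockstein}. So $\nabla$ is an integrable connection satisfying Griffiths transversality.

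\begin{theorem}\label{thm.functor}
The assignment $\M\mapsto\M_\dR$ is an exact, rank-preserving tensor functor from split $\mbb B^+_\dR$-local systems to $\Sigma_L$-filtered vector bundles with integrable connection satisfying Griffiths transversality. It commutes with pullback and with base change to any extension of $L$ satisfying \eqref{T}.
\end{theorem}
\begin{proof}
Lemma \ref{lem.chain}(3) gives functoriality, and also maps $\M^\alpha\otimes\mbb N^\beta\to(\M\otimes\mbb N)^{\alpha+\beta}$. These induce a filtered map $\M_\dR\otimes\mbb N_\dR\to(\M\otimes\mbb N)_\dR$, which is horizontal by \S\ref{ss.bockstein}. That this map is a filtered isomorphism, exactness, and preservation of rank can all be checked on graded pieces. There they follow from \eqref{eq.graded} and the properties of $\gr_\HT$ and $D$. By \eqref{eq.pure}, pullback and base change preserve pure bundles and their weights. Hence they preserve $\Fil_\HT$, the $\M^\alpha$, and the boundary maps.
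\end{proof}

For a $\Qp$-local system we set $\mbb L_\dR=(\mbb L\otimes\mbb B^+_\dR)_\dR$. The comparison \eqref{eq.comparison} combines \eqref{eq.pure} and \eqref{eq.graded}. For $k\in\Z$, the characterizations of $\Fil^k_\HT$ and $\M^k$, and the definition of $D$ in weight $k$, do not refer to a splitting field. So these objects descend to $S$ even if $\M$ is not split, and so do $\Fil^k_\Hdg$ and the comparison in degree $k$.

\subsection{de Rham local systems}\label{ss.deRham}
Suppose $L$ is a $p$-adic field and $\M$ is associated, in the sense of \cite[\S7]{Scholze}, to a filtered bundle with connection $(\mc V,\Fil^\bullet,\nabla)$. We check that $\M_\dR=\mc V$. Let $\M_0=(\mc V\otimes\OO\mbb B^+_\dR)^{\nabla=0}$. By \cite[Proposition 7.9]{Scholze}, this is a lattice in $\M\otimes\mbb B_\dR$ with reduction $\mc V\otimes\Oh$, and
\[ (\M\cap t^k\M_0)/(\M\cap t^{k+1}\M_0)=\Fil^{-k}\mc V\otimes\Oh(k). \]
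The images of the $\M\cap t^k\M_0$ in $\M/t\M$ form the usual Hodge--Tate filtration, and this formula induces the usual Hodge--Tate comparison. In particular the weights are integers.

By Lemma \ref{lem.weights}(1) and the formula, $\M^k\subseteq t^k\M_0$. For large $k$, the reverse inclusion follows from Lemma \ref{lem.chain}(3). The injectivity in \eqref{eq.rees} shows that $\M^k=\M\cap t^{k-j}\M^j$ for $j\geq k$. Hence $\M^k=\M\cap t^k\M_0$ for all $k$. This identifies the bundles, both filtrations, and the comparison isomorphisms. Finally, on a chart, a section $s$ of $\mc V$ has a horizontal lift
\[ \tilde s\equiv s-\sum_j(T_j-[T_j^\flat])\nabla_{\partial/\partial T_j}s\pmod{\mc V\otimes\Fil^2\OO\mbb B^+_\dR}. \]
For $g\in\Zp(1)^d$ we get $(g-1)\tilde s\equiv\sum_jy_j(g)\,t\,T_j\nabla_{\partial/\partial T_j}s$. So the boundary map is the given connection.

\section{Proofs of Theorems \ref{thm.main} and \ref{thm.sharp}}\label{s.proof}
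In \S\S\ref{ss.unique}--\ref{ss.compute} we are in the setting of Theorem \ref{thm.main}, and we write $\mc G=\gt\otimes\Oh$.

\subsection{Uniqueness of the lift}\label{ss.unique}
The bundle $T_S\otimes\Oh$ is pure of weight $0$. Neither $(\mc G/\Fil^1_\HT\mc G)(-1)$ nor $(\Fil^2_\HT\mc G)(-1)$ has $0$ as a weight. By Lemma \ref{lem.weights}(1), every map $T_S\otimes\Oh\to\mc G(-1)$ therefore factors through $(\Fil^1_\HT\mc G)(-1)$ and is determined by its composition with $q_{\tilde S}$. Since $\nu_*\Oh[\ell]=\OO$, this composition comes from a map $T_S\to\gr^{-1}_\Hdg(\gt_\dR)$. Let $\kappa'$ be the map obtained in this way from $\kappa_{\tilde S}$. To prove (1) and (2), it remains to show that $\kappa'$ is a Kodaira--Spencer morphism for $\tilde S$, and that there is no other.

\subsection{Computation of the geometric Sen morphism}\label{ss.compute}
\begin{lemma}\label{lem.GLn}
Let $\M$ be a split $\mbb B^+_\dR$-local system, and let $\E=\M/t\M$. Pro\'etale locally, the Hodge--Tate filtration of $\E$ has a splitting for which $\theta_\E$ is homogeneous of degree one. Under \eqref{eq.pure} and \eqref{eq.graded}, the induced map
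\[ \gr\,\theta_\E:\gr^\alpha_\HT\E\to\gr^{\alpha+1}_\HT\E\otimes\Omega^1_S(-1) \]
corresponds to $\gr\nabla:\gr^{-\alpha}_\Hdg\M_\dR\to\gr^{-\alpha-1}_\Hdg\M_\dR\otimes\Omega^1_S$.
\end{lemma}
\begin{proof}
Take a chart and a basis as in Proposition \ref{prop.normal}. Over $\tilde U$, the generalized eigenspaces of $\phi$ split the filtration. By \eqref{eq.sen} and the relation $[\phi,\theta_j]=\theta_j$, the operator $\theta_\E$ has degree one for this splitting.

By Lemma \ref{lem.chain}(2), reduction modulo $t\M$ maps the extension \eqref{eq.ext} onto
\[ 0\to\gr^{\alpha+1}_\HT\E\to\Fil^\alpha_\HT\E/\Fil^{\alpha+2}_\HT\E\to\gr^\alpha_\HT\E\to0. \]
By naturality, $\gr\nabla$ corresponds to the boundary map of this second extension. That boundary map is $\OO_{S_C}$-linear. On $U_C$, the sheaf $\mu_*\gr^\alpha_\HT\E$ is generated by the classes of the elements $ew$, with $w\in A^n$ in the generalized $\alpha$-eigenspace of $\phi$. For $g\in\Zp(1)^d$, formula \eqref{eq.normal} gives
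\[ (g-1)(ew)\equiv\sum_jy_j(g)\,e\theta_jw\pmod{\Fil^{\alpha+2}_\HT\E}. \]
The class of $y_j$ is $\dlog T_j\otimes t^{-1}$. So the boundary map is $\gr\,\theta_\E$, by \eqref{eq.sen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Work \'etale locally, with a reduction of $\tilde S$ to an open subgroup $K'$ and a representation $V$ of $K'$ such that $\gt$ and $\tilde V$ are split. The map $\gt\to\mc{E}nd(\tilde V)$ carries $\kappa_{\tilde S}$ to $\theta_{\tilde V\otimes\Oh}$. The comparison \eqref{eq.comparison} is functorial and compatible with tensor products. So, by Lemma \ref{lem.GLn}, the map
\begin{equation}\label{eq.action} \gr^{-1}_\Hdg(\gt_\dR)\to\gr^{-1}_\Hdg\mc{E}nd(\tilde V_\dR) \end{equation}
carries $\kappa'$ to $\gr\nabla$. Thus $\kappa'$ is a Kodaira--Spencer morphism for $\tilde S$.

By Ado's theorem $\mf g$ has a faithful representation $V$, and $V$ integrates to some compact open subgroup $K'$. The torsor reduces to $K'$ over the \'etale cover $\tilde S/K'\to S$. For this $V$, the map \eqref{eq.action} is the inclusion of a subbundle, by the exactness in Theorem \ref{thm.functor}. So there is at most one Kodaira--Spencer morphism. This proves (1) and (2).

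For (3), keep this $V$, and let $w$ be a tangent vector at a geometric point. By faithfulness, $\kappa_{\tilde S}(w)=0$ if and only if $\theta_{\tilde V\otimes\Oh}(w)=0$. By the homogeneity in Lemma \ref{lem.GLn}, this holds if and only if $\gr\,\theta_{\tilde V\otimes\Oh}(w)=0$, that is, $\gr\nabla(w)=0$. Since \eqref{eq.action} is injective on fibres, this is equivalent to $\kappa_{\tilde S_\dR}(w)=0$.
\end{proof}

\subsection{Necessity of Tate's vanishing}\label{ss.sharp}
Now let $L$ be arbitrary, and let $S$ be the closed unit disc with coordinate $x$. We use the construction that underlies Fargues' classification of $p$-divisible rigid analytic groups \cite{Fargues}. Let $V_0$ be a finite free $\Zp$-representation of $G_L$, and let $w\in(V_0(-1)\otimes p^2\OO_C)^{G_L}$. Consider the sheaf of $\Zp$-modules $\mbb G=1+\Oh^{\circ\circ}$ on $S_\proet$. The projection $\varprojlim_p\mbb G\to\mbb G$ has kernel $\Zp(1)$. Since $\exp$ is $\Zp$-linear, $\exp(xw)$ is a section of $V_0(-1)\otimes\mbb G$ over $S$. Its preimage in $V_0(-1)\otimes\varprojlim_p\mbb G$ is a $V_0$-torsor. Over $C$, after choosing a basis, it is the product of the Kummer torsors of the units $\exp(xw_i)$, where the $w_i$ are the coordinates of $w$. By \eqref{eq.sen}, the Kummer torsor of the coordinate $T$ on a torus has geometric Sen morphism $\pm\dlog T$, the sign depending on the convention for torsors. By pullback, our torsor has geometric Sen morphism $\pm w\,dx$.

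\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Choose a non-zero $s\in C(1)^{G_L}$.

For (1), take the torsor of bases of $\Qp\oplus\Qp(2)$, with the filtrations obtained by base change from $\Qp$. Its Kodaira--Spencer morphism is zero, and $(\Fil^2_\HT(\gt\otimes\Oh))(-1)=\Oh(1)$. Every $L$-multiple of $s\,dx$ is therefore a lift.

For (2), apply the construction above to $V_0=\Zp$ and $w=p^ks^{-1}$ with $k$ large. Push the resulting $\Zp$-torsor out along the character $y\mapsto\exp(p^2y)$. This gives a local system of rank one with geometric Sen operator $\pm p^2w\,dx$, which vanishes nowhere.
\end{proof}

\end{document}
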